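\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\SO}{\mathrm{SO}}

\title[A short proof of Pappas's conjecture]{A short proof of Pappas's conjecture on ramified unitary local models}
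\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that the wedge local model of a ramified unitary group at self-dual level is flat, with geometrically reduced special fiber. Luo proved this in signature $(r,s)$ for $r>s$ and $p\geq 2s-1$. Our argument covers every signature and every odd $p$. We exhibit a basis of the coordinate ring of an affine chart, made of products of minors. A determinant identity shows that these products span, and a dimension count over $\CC$ shows that they are independent.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
Rapoport and Zink \cite{RZ96} reduced the local study of PEL moduli spaces at parahoric level to that of certain projective schemes, the local models, which are defined by linear algebra. A basic question is whether these schemes are flat. For unitary groups attached to unramified extensions, G\"ortz \cite{Gor01} showed that they are.

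In the ramified case, Pappas \cite{Pap00} found that flatness can fail even at self-dual level. He added the \emph{wedge condition} to the moduli problem, conjectured that this restores flatness, and proved the conjecture in signature $(n-1,1)$. Pappas and Rapoport \cite[\S5]{PR09} related the general case to the equations of a nilpotent orbit closure of symmetric matrices, and Smithling \cite{Smi11,Smi14} proved topological flatness.

Recently Luo \cite{Luo26} proved the conjecture in signature $(r,s)$ when $r>s$ and $p\geq 2s-1$. The proof computes the functions on a Kempf resolution of the orbit closure by means of a Koszul complex, good filtrations, vanishing theorems on Grassmannians and Schur--Weyl duality. It also needs the normality of the orbit closure, which is deduced from topological flatness and Zhu's coherence theorem \cite{Zhu14}. The purpose of this paper is to give a proof that needs none of these ingredients.

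\subsection{Main result}
Fix an odd prime $p$, a ramified quadratic extension $F/F_0$ of $p$-adic fields, and a self-dual hermitian $O_F$-lattice $\Lambda$ of rank $n=r+s$. We write $\MM^\wedge_{(r,s)}$ for the wedge local model over $O_F$ (Definition \ref{def:wedge}) and $\MM^\loc_{(r,s)}$ for the scheme-theoretic closure of its generic fiber. Galois conjugation interchanges $r$ and $s$, so we assume $r\geq s$.

\begin{theorem}[Theorem \ref{thm:flat}]\label{thm:intro-flat}
For every odd $p$ and every signature $(r,s)$, the scheme $\MM^\wedge_{(r,s)}$ is flat over $O_F$ and its special fiber is geometrically reduced. In particular,
\[
\MM^\loc_{(r,s)}=\MM^\wedge_{(r,s)}.
\]
\end{theorem}

We also obtain the equations of the orbit closure. Let $X=(x_{ij})$ be the generic symmetric $n\times n$ matrix. Write $\det(1+zX)=\sum_j c_j(X)z^j$, and let $I_m(X)$ denote the ideal of $m\times m$ minors. Over an algebraically closed field $k$, let $N_{n,s}$ be the reduced variety of symmetric $n\times n$ matrices of square zero and rank at most $s$.

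\begin{theorem}[Theorem \ref{thm:equations}]\label{thm:intro-equations}
Let $k$ have characteristic $p\neq 2$, possibly zero, and let $n\geq 2s$. The ideal of $N_{n,s}$ in $k[X]$ is
\[
\bigl(c_1(X),\dots,c_s(X),\ (X^2)_{ij},\ I_{s+1}(X)\bigr).
\]
If $p=0$ or $p>s$, it equals $\bigl(\tr(X),(X^2)_{ij},I_{s+1}(X)\bigr)$.
\end{theorem}

An odd prime $p\geq 2s-1$ satisfies $p>s$. These two statements therefore contain \cite[Theorems 1.1 and 1.2]{Luo26}.

\subsection{Proof idea}
After an unramified base change, $\MM^\wedge_{(r,s)}$ is covered by copies of one affine chart. This chart is the specialization at $t=2\pi$, for a uniformizer $\pi$ of $F$, of the scheme over $\ZZ[t]$ given by
\[
X=X^\top,\qquad X^2=tX,\qquad \det(1+zX)=(1+zt)^s,\qquad I_{s+1}(X)=0.
\]
We show that its coordinate ring is a free $\ZZ[t]$-module by looking at two fibers.

At $t=0$ we find a spanning set. The polynomial ring $\ZZ[X]$ is spanned by products of minors indexed by Young tableaux. The minors of a square-zero matrix with $\det(1+zX)=1$ satisfy simple linear relations. Using them, we discard every tableau which, for some $l$, has more than $l$ entries $\leq l$ in its first two columns.

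At $t=1$, over $\CC$, we prove independence. This fiber is a variety of projectors, on which $\Or_n(\CC)$ acts. The surviving tableaux count the dimensions of certain irreducible representations, and an explicit highest weight vector shows that each of them occurs among the functions on the fiber.

Flatness follows at once. The basis also shows that $x_{nn}$ is a nonzerodivisor at $t=0$, and reducedness then follows by induction on $s$.

Besides textbook facts, we quote two classical results: the straightening law for the polynomial ring $\ZZ[X]$, and the branching rule from $\Or_n(\CC)$ to $\Or_{n-1}(\CC)$. Neither concerns nilpotent matrices or modular representations.

\begin{remark}
Several of the ideas come from earlier work.
\begin{enumerate}
\item The closest precedent is Koh's paper \cite{Koh20} on the symplectic counterpart of our scheme at $t=0$. It follows the same plan of a tableau basis, a comparison with characteristic zero, and a nonzerodivisor. Before that, G\"ortz \cite{Gor03} obtained a nonzerodivisor from De Concini's basis \cite{DC79} in order to prove reducedness for symplectic local models. For matrices without symmetry, projectors and square-zero matrices were studied through standard bases by Strickland \cite{Str87}.
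\item The tableaux we use are Proctor's \cite{Pro94}. Lemma \ref{lem:exchange}(2) is modeled on the relations used to straighten symplectic and orthogonal tableaux, see \cite{DC79,KW93}.
\item The decomposition of the functions on the variety of projectors is classical. Lim and Ye \cite{LY24} used it, filtered by degree, to compute the degree of that variety. We need only one inclusion, which we prove directly.
\item A second proof, based on invariant theory, is announced without details in the introduction of \cite{Luo26}. We are not able to compare it with ours.
\end{enumerate}
\end{remark}

\section{Tableaux and minors}

\subsection{Standard monomials}
Put $[l]=\{1,\dots,l\}$. Let $X=(x_{ij})$ be an $n\times n$ matrix. For sequences $I,J$ in $[n]$, let $X_{I,J}$ be the matrix with rows $I$ and columns $J$. When the lengths agree, put $[I|J]=\det X_{I,J}$, with $[\emptyset|\emptyset]=1$. We regard subsets of $[n]$ as increasing sequences, and write $IK$ for the concatenation of $I$ and $K$.

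A \emph{tableau} is a filling of a Young diagram by elements of $[n]$, weakly increasing along rows and strictly increasing down columns. Its columns are subsets $T_1,T_2,\ldots$ of $[n]$. We call $T$ \emph{even} if its shape is $2\lambda=(2\lambda_1,2\lambda_2,\dots)$ for a partition $\lambda$. The columns then come in pairs of equal length, and we define the \emph{standard monomial}
\[
x_T=[T_1|T_2]\,[T_3|T_4]\cdots[T_{2\lambda_1-1}|T_{2\lambda_1}].
\]
It has degree $|\lambda|$. The empty tableau gives $x_\emptyset=1$.

\begin{theorem}[De Concini--Procesi]\label{thm:DP}
Let $X$ be the generic symmetric $n\times n$ matrix. The $x_T$, for $T$ even, form a $\ZZ$-basis of the polynomial ring $\ZZ[X]$.
\end{theorem}
\begin{proof}
See \cite[\S5]{DP76}, where rows and columns of tableaux are interchanged, or \cite{Con94}. We will only use that the $x_T$ span.
\end{proof}

\subsection{Orthogonal tableaux}\label{sec:orth}
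Following Proctor \cite{Pro94}, we call a tableau $T$ \emph{orthogonal} if
\begin{equation}\label{eq:orth}
|T_1\cap[l]|+|T_2\cap[l]|\leq l\qquad\text{for all }l\in[n].
\end{equation}

Let $\Or_n=\{g\in\mathrm{GL}_n(\CC)\mid g^\top g=1\}$ and $m=\lfloor n/2\rfloor$. The vectors
\[
v_j=e_{2j-1}+\sqrt{-1}\,e_{2j},\qquad 1\leq j\leq m,
\]
define an isotropic flag in $\CC^n$. Its stabilizer in $\SO_n$ is a Borel subgroup $B$. An element $b\in B$ multiplies $v_j$ by a scalar $b_j$ modulo $v_1,\dots,v_{j-1}$. We identify $\mu\in\ZZ^m$ with the character $b\mapsto\prod_j b_j^{\mu_j}$.

\begin{theorem}\label{thm:branching}
The irreducible representations $V^n_\mu$ of $\Or_n$ are indexed by the partitions $\mu$ with at most $n$ boxes in the first two columns, in such a way that the following hold.
\begin{enumerate}
\item If $\mu$ has fewer than $n/2$ rows, then $V^n_\mu|_{\SO_n}$ is irreducible of highest weight $\mu$. If $\mu$ has exactly $n/2$ rows, it is the sum of the two irreducible representations of highest weights $(\mu_1,\dots,\mu_{m-1},\pm\mu_m)$, which are conjugate under $\Or_n$.
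\item We have $V^n_\mu|_{\Or_{n-1}}=\bigoplus_\nu V^{n-1}_\nu$. Here $\nu$ runs over the partitions with at most $n-1$ boxes in the first two columns such that $\mu_1\geq\nu_1\geq\mu_2\geq\nu_2\geq\cdots$.
\end{enumerate}
\end{theorem}
\begin{proof}
For Weyl's indexing and part (1), see \cite[\S19.5]{FH91}. Part (2) is the classical branching rule, see \cite{Pro94} or \cite[Chapter 2]{KS18}.
\end{proof}

\begin{corollary}\label{cor:count}
Let $W$ be a finite dimensional representation of $\Or_n$, and let $\Sigma$ be a set of partitions with at most $n/2$ rows. Suppose that $W$ contains a nonzero $B$-eigenvector of weight $\mu$ for every $\mu\in\Sigma$. Then $\dim W$ is at least the number of orthogonal tableaux with shape in $\Sigma$.
\end{corollary}
\begin{proof}
For each $\mu\in\Sigma$, the space $W$ contains the irreducible $\SO_n$-module of highest weight $\mu$, as well as its conjugate under $\Or_n$. Theorem \ref{thm:branching}(1) thus gives $\dim W\geq\sum_{\mu\in\Sigma}\dim V^n_\mu$.

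By repeated use of Theorem \ref{thm:branching}(2), $\dim V^n_\mu$ is the number of interlacing chains $\emptyset=\mu^0\subset\mu^1\subset\dots\subset\mu^n=\mu$ in which each $\mu^l$ has at most $l$ boxes in its first two columns. Writing $l$ in the boxes of $\mu^l/\mu^{l-1}$ identifies these chains with the orthogonal tableaux of shape $\mu$.
\end{proof}

\subsection{Minors of square-zero matrices}
The next lemma extends the relation $\tr(X)=0$ to minors of all sizes. Its proof involves no division, which is why we need no bound on $p$.

\begin{lemma}\label{lem:exchange}
Let $X$ be an $n\times n$ matrix over a commutative ring $R$, with $X^2=0$ and $\det(1+zX)=1$ in $R[z]$. Let $I,J$ be sequences in $[n]$ of the same length.
\begin{enumerate}
\item For every $a\geq1$, we have
\[
\sum_{K\subset[n],\ |K|=a}[IK|JK]=0.
\]
\item For every $D\subset[n]$, we have
\[
[ID|JD]=(-1)^{|D|}\sum_{E\subset[n]\setminus D,\ |E|=|D|}[IE|JE].
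\]
\end{enumerate}
\end{lemma}
\begin{proof}
For part (1), compare coefficients of $z^a$ in
\[
\sum_{K\subset[n]}z^{|K|}[IK|JK]
=\det\begin{pmatrix}X_{I,J}&zX_{I,[n]}\\ X_{[n],J}&1+zX\end{pmatrix}
=\det\begin{pmatrix}X_{I,J}&0\\ X_{[n],J}&1+zX\end{pmatrix}
=[I|J].
\]
The first equality is multilinearity in the last $n$ columns. For the second, subtract $zX_{I,[n]}$ times the lower block row from the upper one, and use $X^2=0$.

For part (2), put $a=|D|$ and let $E$ range over the $a$-element subsets of $[n]$. Put $f(E)=[IE|JE]$, which does not depend on the order in which $E$ is listed. For $C\subsetneq D$, apply part (1) to $IC$, $JC$ and $a-|C|$. Minors with a repeated row vanish, so we get $\sum_{E\supset C}f(E)=0$. By inclusion--exclusion,
\[
\sum_{E\cap D=\emptyset}f(E)=\sum_{C\subset D}(-1)^{|C|}\sum_{E\supset C}f(E)=(-1)^af(D).\qedhere
\]
\end{proof}

\section{Symmetric matrices of square zero}

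\subsection{Deformation to projectors}
Fix $n\geq2s\geq0$, and let $X$ be the generic symmetric $n\times n$ matrix. Let $A=A_{n,s}$ be the quotient of $\ZZ[t,X]$ by the relations
\begin{equation}\label{eq:A}
X^2=tX,\qquad \det(1+zX)=(1+zt)^s,\qquad I_{s+1}(X)=0,
\end{equation}
where the second is imposed coefficientwise in $z$. The ring $A$ is graded by $\deg t=\deg x_{ij}=1$.

Let $P$ be the set of complex symmetric $n\times n$ matrices that are idempotent of rank $s$, and let $\CC[P]$ be the ring of polynomial functions on $P$. The elements of $P$ satisfy \eqref{eq:A} with $t=1$. Hence we have an evaluation homomorphism
\[
\ev:A\longrightarrow\CC[P],\qquad t\longmapsto1.
\]
Let $\cT$ be the set of even orthogonal tableaux with at most $s$ rows. Both main results rest on the following theorem, which is proved in \S\ref{sec:basis}.

\begin{theorem}\label{thm:basis}
The elements $x_T$, $T\in\cT$, form a basis of $A$ as a $\ZZ[t]$-module. Moreover, $\ev$ is injective on each graded piece of $A$.
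\end{theorem}

\subsection{The defining equations}
Let $k$ be an algebraically closed field of characteristic $p\neq2$. Put
\[
Z_{n,s}=\Spec\bigl((A/tA)\otimes_\ZZ k\bigr).
\]
A nilpotent matrix over a field satisfies $\det(1+zX)=1$, so the reduced scheme underlying $Z_{n,s}$ is $N_{n,s}$.

\begin{theorem}\label{thm:equations}
The scheme $Z_{n,s}$ is reduced. Consequently
\[
I(N_{n,s})=\bigl(c_1(X),\dots,c_s(X),\ (X^2)_{ij},\ I_{s+1}(X)\bigr).
\]
If $p=0$ or $p>s$, then $I(N_{n,s})=\bigl(\tr(X),(X^2)_{ij},I_{s+1}(X)\bigr)$.
\end{theorem}
\begin{proof}
We use induction on $s$, starting from $Z_{n,0}=\Spec k$. Let $s\geq1$, so that $n\geq2$. Appending two entries $n$ to the first row defines an injection $T\mapsto T'$ of $\cT$ into itself, and $x_{T'}=x_Tx_{nn}$. By Theorem \ref{thm:basis}, $x_{nn}$ is therefore a nonzerodivisor on $Z_{n,s}$. It suffices to show that the open subscheme $Z^\circ$ where $x_{nn}$ is invertible is reduced.

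The last column $v=Xe_n$ defines a morphism
\[
Z^\circ\longrightarrow Q=\{v\in\mathbb{A}^n_k\mid v^\top v=0,\ e_n^\top v\neq0\}.
\]
The scheme $Q$ is smooth since $p\neq2$. On $Q$, the Gram determinant of $e_n,v$ is the unit $-(e_n^\top v)^2$. So these two vectors span a nondegenerate subbundle $H$ of rank two, and $\mathcal O_Q^n=H\oplus H^\perp$. By diagonalizing locally and extracting square roots, we find an \'etale cover $Q'\to Q$ over which $H^\perp$ has an orthonormal basis.

Over any $Q'$-scheme, consider a self-adjoint $X$ with $X^2=0$ and $Xe_n=v$. It kills $v$, so it preserves $H$, and hence also $H^\perp$. Its restriction to $H$ is the fixed self-adjoint map $X_H:e_n\mapsto v\mapsto0$. Such $X$ are thus exactly the sums $X_H\oplus X'$, where $X'$ is a self-adjoint endomorphism of $H^\perp$ of square zero. The block form gives
\[
\det(1+zX)=\det(1+zX'),\qquad I_{s+1}(X)=I_s(X').
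\]
Therefore
\[
Z^\circ\times_QQ'\simeq Z_{n-2,s-1}\times_kQ'.
\]
The right side is smooth over a reduced scheme, hence reduced. It is faithfully flat over $Z^\circ$, so $Z^\circ$ is reduced. This completes the induction.

The first description of the ideal follows because $c_j(X)\in I_{s+1}(X)$ for $j>s$. For the second, Newton's identities give
\[
jc_j(X)=\sum_{i=1}^j(-1)^{i-1}c_{j-i}(X)\tr(X^i)\in\bigl(\tr(X),(X^2)_{ab}\bigr),
\]
and $1,\dots,s$ are invertible in $k$ when $p=0$ or $p>s$.
\end{proof}

\begin{remark}
The condition on $p$ in the last assertion is sharp. Suppose $0<p\leq s$, and specialize $X$ to $\diag(y_1,\dots,y_{2p-1},0,\dots,0)$ over $k[y]/(y_1^2,\dots,y_{2p-1}^2)$. In degree $p$, the image of $(\tr(X),(X^2)_{ij},I_{s+1}(X))$ is spanned by the products of $\sum y_i$ with squarefree monomials of degree $p-1$. The coefficients of such a product add up to $p=0$. Those of $c_p(X)$ add up to $\binom{2p-1}{p}=1$ in $k$. So $c_p(X)$ is not in this ideal.
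\end{remark}

\section{The standard basis}\label{sec:basis}
This section proves Theorem \ref{thm:basis}.

\subsection{Spanning}
\begin{proposition}\label{prop:span}
For every $d\geq0$, the graded piece $A_d$ is spanned over $\ZZ$ by the elements $t^{d-\deg x_T}x_T$ with $T\in\cT$ and $\deg x_T\leq d$.
\end{proposition}
\begin{proof}
By induction on $d$, it suffices to show that $(A/tA)_d$ is spanned by the $x_T$ of degree $d$ with $T\in\cT$. Note that Lemma \ref{lem:exchange} applies to $X$ over $A/tA$.

Define a second grading on $\ZZ[X]$, the \emph{height}, by giving $x_{ij}$ height $2^i+2^j$. A minor $[I|J]$ is homogeneous of height $\sum_{i\in I}2^i+\sum_{j\in J}2^j$. By Theorem \ref{thm:DP}, a polynomial of degree $d$ and height $h$ is an integral combination of standard monomials of degree $d$ and height $h$. Only finitely many heights occur in degree $d$. By descending induction on the height, it is enough to prove the following claim: \emph{if $T$ is even and $T\notin\cT$, then $x_T$ is equal in $A/tA$ to a sum of polynomials of the same degree and greater height.}

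If $T$ is orthogonal, then it has more than $s$ rows, and $x_T=0$ in $A$. Otherwise, choose $l$ for which \eqref{eq:orth} fails, and put
\[
D=T_1\cap T_2\cap[l],\qquad I=T_1\setminus D,\qquad J=T_2\setminus D.
\]
The choice of $l$ gives
\begin{equation}\label{eq:pigeon}
\bigl|[l]\setminus(T_1\cup T_2)\bigr|=l-|T_1\cap[l]|-|T_2\cap[l]|+|D|<|D|.
\end{equation}
Apply Lemma \ref{lem:exchange}(2) and drop the minors with a repeated row or column. In $A/tA$ we obtain
\[
[T_1|T_2]=\pm\sum_E[IE|JE],
\]
where $E$ runs over the subsets of $[n]\setminus(T_1\cup T_2)$ with $|E|=|D|$. By \eqref{eq:pigeon}, each such $E$ has an element greater than $l$. Hence
\[
\sum_{i\in E}2^i\geq2^{l+1}>\sum_{i\in D}2^i,
\]
and $[IE|JE]$ has greater height than $[T_1|T_2]$. Multiplying by the remaining factors of $x_T$ proves the claim.
\end{proof}

\subsection{Linear independence}
\begin{proposition}\label{prop:indep}
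The functions $\ev(x_T)$, $T\in\cT$, are linearly independent over $\CC$.
\end{proposition}
\begin{proof}
Fix $d$. Let $W\subset\CC[P]$ be the space of functions given by polynomials of degree at most $d$, and let $\cT_{\leq d}=\{T\in\cT\mid\deg x_T\leq d\}$. By Proposition \ref{prop:span}, the $\ev(x_T)$ with $T\in\cT_{\leq d}$ span $W$. It remains to show that $\dim W\geq|\cT_{\leq d}|$.

The group $\Or_n$ acts on $W$ by $(gf)(X)=f(g^\top Xg)$. With the notation of \S\ref{sec:orth}, put
\[
\Delta_j(X)=\det\bigl(v_\alpha^\top Xv_\beta\bigr)_{1\leq\alpha,\beta\leq j},\qquad 1\leq j\leq s.
\]
An element $b\in B$ acts on the span of $v_1,\dots,v_j$ with determinant $b_1\cdots b_j$, so $b\Delta_j=(b_1\cdots b_j)^2\Delta_j$. Every $\Delta_j$ takes the value $1$ at the point $\sum_{i=1}^se_{2i-1}e_{2i-1}^\top$ of $P$. Thus, for each partition $\lambda$ with at most $s$ rows and $|\lambda|\leq d$, the product
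\[
\prod_{j=1}^s\Delta_j^{\lambda_j-\lambda_{j+1}},
\]
which has degree $|\lambda|$, is a nonzero $B$-eigenvector of weight $2\lambda$ in $W$. The orthogonal tableaux of these shapes $2\lambda$ are exactly the elements of $\cT_{\leq d}$. Corollary \ref{cor:count} gives the required bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:basis}]
By Proposition \ref{prop:indep}, $\ev$ sends the spanning family of $A_d$ in Proposition \ref{prop:span} to a linearly independent family. Hence that family is a $\ZZ$-basis of $A_d$, and $\ev$ is injective on $A_d$. Taking the sum over $d$ gives the theorem.
\end{proof}

\begin{remark}\label{rmk:rank}
Taking $l=n$ in \eqref{eq:orth} shows that an even orthogonal tableau has at most $n/2$ rows. So for $s=\lfloor n/2\rfloor$, the proof of Proposition \ref{prop:span} never uses the relation $I_{s+1}(X)=0$. The ring defined by the first two relations of \eqref{eq:A} is then spanned by elements that remain independent in its quotient $A$, and so it equals $A$.
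\end{remark}

\section{Applications to local models and Shimura varieties}

\subsection{Flatness of the wedge local model}
Let $F/F_0$ and $(\Lambda,\phi)$ be the extension and the self-dual hermitian lattice of the introduction. Choose a uniformizer $\pi$ of $F$ with $\pi^2\in F_0$. The formula
\[
\langle x,y\rangle=\tfrac12\tr_{F/F_0}\bigl(\pi^{-1}\phi(x,y)\bigr)
\]
defines a perfect alternating $O_{F_0}$-bilinear form on $\Lambda$. For an $O_F$-algebra $R$, put $\Lambda_R=\Lambda\otimes_{O_{F_0}}R$. We write $\Pi$ for the operator $\pi\otimes1$, which is skew-adjoint, and $\pi$ for the scalar $1\otimes\pi$.

\begin{definition}[\cite{Pap00}]\label{def:wedge}
The \emph{wedge local model} $\MM^\wedge_{(r,s)}$ is the closed subscheme of the Grassmannian over $O_F$ whose $R$-points are the rank $n$ direct summands $\cF\subset\Lambda_R$ satisfying:
\begin{enumerate}[label=LM\arabic*.]
\item $\Pi\cF\subset\cF$;
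\item $\langle\cF,\cF\rangle=0$;
\item $\det(z-\Pi\mid\cF)=(z-\pi)^s(z+\pi)^r$;
\item $\bigwedge^{s+1}(\Pi+\pi\mid\cF)=0$ and $\bigwedge^{r+1}(\Pi-\pi\mid\cF)=0$.
\end{enumerate}
\end{definition}

Let $O$ be the ring of integers of the completed maximal unramified extension of $F$. Its residue field $k$ is algebraically closed. Put $M=\MM^\wedge_{(r,s)}\otimes_{O_F}O$.

Since $p$ is odd, $\Lambda$ has an orthogonal $O_F$-basis $e_1,\dots,e_n$ with $\phi(e_i,e_i)\in O_{F_0}^\times$, and all units of $O$ are squares. After rescaling the $e_i$ in $\Lambda_O$, we get an $O$-basis $e_1,\dots,e_n,\Pi e_1,\dots,\Pi e_n$ of $\Lambda_O$ in which $\Pi$ and $\langle\ ,\ \rangle$ have the respective block matrices
\[
\begin{pmatrix}0&\pi^2\\1&0\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
Let $L$ be the $O$-span of $e_1,\dots,e_n$, and let $U\subset M$ be the open subscheme where $\cF$ is complementary to $L$.

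\begin{proposition}\label{prop:chart}
\begin{enumerate}
\item We have $U\simeq\Spec(A_{n,s}\otimes_{\ZZ[t]}O)$, where $t\mapsto2\pi$.
\item The translates of $U$ under $O$-automorphisms of $M$ cover $M$.
\end{enumerate}
\end{proposition}
\begin{proof}
Part (1) is the chart computation of \cite{Pap00}, which we repeat. A complement $\cF$ of $L$ is the column span of $\binom Y1$ for a unique $n\times n$ matrix $Y$. Since $\Pi\binom Y1=\binom{\pi^2}{Y}$, condition LM1 says that $Y^2=\pi^2$, and then $\Pi$ acts on $\cF$ by $Y$. Condition LM2 says that $Y$ is symmetric. In terms of the symmetric matrix $X=Y+\pi$, the conditions LM1, LM3 and LM4 read
\[
X^2=2\pi X,\qquad\det(1+zX)=(1+2\pi z)^s,\qquad I_{s+1}(X)=I_{r+1}(X-2\pi)=0.
\]
These are the relations \eqref{eq:A} at $t=2\pi$, together with $I_{r+1}(X-2\pi)=0$. The last relation is redundant. Indeed, the minors of size $r+1$ of $X-t$ are homogeneous, and $\ev$ kills them because $X-1$ has rank $r$ for $X\in P$. By Theorem \ref{thm:basis}, they vanish in $A$.

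For part (2), let a symmetric $n\times n$ matrix $S$ over $O$ act on $\Lambda_O$ by $\diag(S,S)$. Then $\Pi S$ is skew-adjoint, commutes with $\Pi$, and has square zero modulo $\pi$. Its Cayley transform
\[
g_S=\bigl(1+\tfrac12\Pi S\bigr)\bigl(1-\tfrac12\Pi S\bigr)^{-1}\equiv\begin{pmatrix}1&0\\S&1\end{pmatrix}\pmod\pi
\]
is an isometry commuting with $\Pi$, so it acts on $M$. As $S$ varies, $g_SL_k$ runs over all Lagrangian complements of $\Pi\Lambda_k$ in $\Lambda_k$.

Now let $\cF\in M(k)$. The complements of a given Lagrangian form a nonempty open subset of the Lagrangian Grassmannian, which is irreducible. So $\cF$ and $\Pi\Lambda_k$ have a common Lagrangian complement $g_SL_k$, which means that $\cF\in g_SU$. Since $M$ is proper over $O$, an open subset containing $M(k)$ is all of $M$.
\end{proof}

\begin{theorem}\label{thm:flat}
Let $p$ be odd and $r\geq s$. Then $\MM^\wedge_{(r,s)}$ is flat over $O_F$ with geometrically reduced special fiber, and $\MM^\loc_{(r,s)}=\MM^\wedge_{(r,s)}$.
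\end{theorem}
\begin{proof}
By Proposition \ref{prop:chart}(1) and Theorem \ref{thm:basis}, the coordinate ring of $U$ is a free $O$-module. The special fiber of $U$ is $Z_{n,s}$, which is reduced by Theorem \ref{thm:equations}. By Proposition \ref{prop:chart}(2), $M$ is flat over $O$ and $M\otimes_Ok$ is reduced. Flatness descends along the faithfully flat map $O_F\to O$. Finally, a flat $O_F$-scheme is the scheme-theoretic closure of its generic fiber.
\end{proof}

\begin{remark}
Suppose $r-s\leq1$. By Remark \ref{rmk:rank}, the proof of Proposition \ref{prop:chart} applies to the scheme defined by LM1--LM3 alone and gives the same charts. So LM4 is automatic in this case, and the original local model of Rapoport and Zink is already flat.
\end{remark}

\subsection{Integral models}
Consider a unitary similitude Shimura variety of signature $(r,s)$ for an imaginary quadratic field in which the odd prime $p$ ramifies. Take as level at $p$ the stabilizer of a self-dual lattice. Let $\mathcal A_K$ be the associated moduli stack over $O_F$ of principally polarized abelian schemes with endomorphisms and level structure, with the Kottwitz and wedge conditions imposed on the Lie algebra. See \cite{Pap00} or \cite[\S5.2]{Luo26} for the full definition.

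\begin{corollary}
The stack $\mathcal A_K$ is flat over $O_F$ and has geometrically reduced special fiber.
\end{corollary}
\begin{proof}
The local model diagram \cite{RZ96,Pap00} provides a smooth cover of $\mathcal A_K$ that is also smooth over $\MM^\wedge_{(r,s)}$. Both properties are local for the smooth topology, so they follow from Theorem \ref{thm:flat}.
\end{proof}

\end{document}
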